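\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\RTPAM}{RTPAM}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Greedy}{\textsc{Greedy}}
\newcommand{\TRT}{3\mbox{-}\RTPAM}

\title{The Exact Ratio of Greedy Bipartite Matching\\ in the Random Type Poisson Arrival Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Random Type Poisson Arrival Model of Borodin, Karavasilis and Pankratov, each of $n$ online types is joined to each of $n$ offline nodes with probability $c/n$, and arrives in a burst of Poisson length. They showed that the simple greedy algorithm has asymptotic approximation ratio at least $0.715$. We determine the ratio exactly for every constant $c$, and prove that its infimum over $c$ lies between $0.843$ and $0.844$. This exceeds the corresponding value, about $0.837$, for the model without bursts. We also solve the problem they left open, in which the online nodes are shuffled. We find the limiting size of the greedy matching in that model and prove that it is strictly larger than in the original one, so the guarantee of $0.843$ carries over. Finally, when the burst length may have any distribution, the tight guarantee is $1-e^{1-e}\approx0.8206$, the constant recently found for independent arrivals.
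\end{abstract}

\section{Introduction}
\label{sec:intro}

In online bipartite matching, the nodes on one side of a graph arrive in sequence, and each must be matched or discarded when it arrives. Against an adversary the best possible ratio is $1-1/e$, by the work of Karp, Vazirani and Vazirani~\cite{KVV}. Stochastic inputs allow better ratios. Feldman et al.~\cite{FMMM} showed this for the known i.i.d.\ model, where online nodes are drawn from a given type graph. The optimal ratio in that model is now known to be $1-e^{1-e}\approx0.8206$. The upper bound is due to Chierichetti et al.~\cite{CGPV}. The matching policy, which uses the type graph and is not polynomial time, is due to D\"utting, Feldman and Molina~\cite{DFM}.

A second line of work keeps the algorithm simple and makes the graph random. Let \Greedy{} match each online node to its first free neighbor in a fixed order. Mastin and Jaillet~\cite{MJ} proved that \Greedy{} has ratio at least $0.837$ on the Erd\H{o}s--R\'enyi graph $G_{n,n,p}$. Their constant is essentially sharp, because the bound on the optimum that they use is asymptotically exact~\cite{BLS}. Later papers treat prescribed degrees and capacities~\cite{Arnosti,NPS} and inhomogeneous edge probabilities~\cite{ACI}.

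Borodin, Karavasilis and Pankratov~\cite{BKP} introduced the Random Type Poisson Arrival Model, $\RTPAM(n,c)$, to study repeated inputs. Each online node of $G_{n,n,c/n}$ is replaced by a burst of $\Poi(1)$ consecutive copies. They showed that the ratio of \Greedy{} is $1$ when $c=o(1)$ or $c=\omega(1)$. For constant $c$ they found the size of the greedy matching and derived the lower bound $0.715$ on the ratio. We know of no later improvement. They also defined a 3-step version of the model, in which all the copies are randomly permuted, and left its analysis for constant $c$ open. In that version the result of Mahdian and Yan~\cite{MY} on random arrival orders gives $0.696$ for \Greedy{}, and the policy of~\cite{DFM} gives $0.8206$.

We determine the ratio of \Greedy{} in both models for every constant $c$. In $\RTPAM(n,c)$ its infimum over $c$ lies in $[0.843,0.844)$ (Theorem~\ref{thm:main}). The bound of~\cite{BKP} suggested that bursts worsen the worst-case ratio of \Greedy{}, but Poisson bursts in fact improve it. In the 3-step model we compute the size of the greedy matching (Theorem~\ref{thm:three}) and prove that shuffling strictly helps for every $c$ (Theorem~\ref{thm:shuffle}). Thus on random type graphs \Greedy{} has ratio above $0.843$ without knowing the type graph. For arbitrary burst lengths the tight guarantee is $1-e^{1-e}$ (Theorem~\ref{thm:universal}).

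Two ingredients have close precedents. The first is a variational formula for the size of a maximum matching (Theorem~\ref{thm:opt}). Limits of this kind, including ones with capacities, are available in fixed-point form from the cavity method~\cite{BLS,Lelarge,LLM}. For arrivals without bursts, the variational form appears in~\cite{DFM}. We give a short direct proof of the form we need. It draws on interpolation~\cite{BGT}, pinning~\cite{CEGHR} and the Hamilton--Jacobi approach to disordered systems~\cite{DM}. The second is the comparison of differential equations in Theorem~\ref{thm:universal}. This is the argument given in~\cite{DFM} for exchangeable arrivals of single nodes, and our contribution there is the extension to bursts.

\emph{Organization.} Section~\ref{sec:prelim} defines the models and recalls the size of the greedy matching. Section~\ref{sec:core} treats maximum matchings, general bursts and the 3-step model in turn, and then proves the bound $0.843$. Section~\ref{sec:conclusion} lists open questions. The appendices contain two technical lemmas and the numerical estimates.

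\section{Preliminaries}
\label{sec:prelim}

Fix a constant $c>0$ and a random variable $Z\in\mathbb{Z}_{\ge0}$ with $\Pr(Z\ge1)>0$. An instance of $\RTPAM(n,c,Z)$ has offline nodes $U=[n]$ and is generated in $n$ independent rounds. In each round we draw a \emph{type} $N\subseteq U$, which contains each offline node independently with probability $c/n$. Then a \emph{burst} of online nodes with neighborhood $N$ arrives, whose length is an independent copy of $Z$. The model $\RTPAM(n,c)$ of~\cite{BKP} is the case $Z\sim\Poi(1)$, and $G_{n,n,c/n}$ is the case $Z=1$. The 3-step model $\TRT(n,c)$ presents the online nodes of $\RTPAM(n,c)$ in uniformly random order.

\begin{definition}
Write $\Greedy(G)$ for the size of the greedy matching and $\OPT(G)$ for the size of a maximum matching. For a sequence of random instances $G_n$, put
\[
\mu(\Greedy,G_n)=\lim_{n\to\infty}\frac{\E\,\Greedy(G_n)}{n},\qquad
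\rho(\Greedy,G_n)=\lim_{n\to\infty}\frac{\E\,\Greedy(G_n)}{\E\OPT(G_n)}.
\]
Our statements include the existence of these limits.
\end{definition}

\begin{definition}
With $\Poi(x)$ independent of $Z$, define for $x\ge0$ and $q,z\in[0,1]$
\[
h(x)=\E\min(\Poi(x),Z),\qquad H(q)=h(cq),\qquad
\Psi(z)=z+(1-z)\ln(1-z)=\sum_{k\ge2}\frac{z^k}{k(k-1)}.
\]
\end{definition}

We have $h'(x)=\Pr(Z>\Poi(x))$ and $h''(x)=-\Pr(Z=\Poi(x)+1)$. Hence $H$ is smooth, increasing, concave and $c$-Lipschitz, with $H(0)=0$. The function $\Psi$ is convex, with $\Psi(0)=0$ and $\Psi(1)=1$.

The next lemma is the main theorem of~\cite{BKP} when $Z\sim\Poi(1)$. Appendix~\ref{sec:tech} has the routine extension to general $Z$, as well as the proof of Lemma~\ref{lem:concave}.

\begin{lemma}
\label{lem:greedy}
We have $\mu(\Greedy,\RTPAM(n,c,Z))=g_c(1)$, where $g_c'=H(1-g_c)$ and $g_c(0)=0$.
\end{lemma}

\begin{lemma}
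\label{lem:concave}
Let $Z\sim\Poi(1)$, and define $\omega:[0,1)\to(0,1)$ by $\omega(h(x))=h'(x)$. Then $\omega$ is decreasing and strictly concave, and $\Lambda=-\ln(1-h)$ is convex.
\end{lemma}

In $\RTPAM(n,c,Z)$, \Greedy{} is optimal among online algorithms that see each type only when it arrives (compare~\cite{ACI}). Indeed, a round that starts with $k$ free offline nodes ends with at least $k-\min(\Bin(k,c/n),Z)$ of them, and \Greedy{} attains equality. This quantity is stochastically increasing in $k$, so the claim follows by induction on the rounds.

\section{Greedy and Maximum Matchings in the Random Type Model}
\label{sec:core}

\subsection{The Size of a Maximum Matching}

In this section $Z$ is arbitrary. We show that a maximum matching has size about $\nu(c)n$, where
\begin{equation}
\label{eq:nu}
\nu(c)=\min_{0\le q\le1}\bigl\{H(q)+\Psi(1-q)\bigr\}.
\end{equation}

\textit{High level idea.} Call an online node of degree one a \emph{pin}. Let $f(t,y)$ be the normalized optimum with about $tn$ bursts and $yn$ random pins. One more burst has the same effect as a few more pins, except that the gain is capped at $Z$. This gives $\partial_tf\approx H(\partial_yf)$. The initial value $f(0,y)=1-e^{-y}$ is explicit, and solving the equation gives $f(1,0)\approx\nu(c)$.

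Let $D(G)$ be the set of offline nodes that are missed by at least one maximum matching of $G$.

\begin{lemma}
\label{lem:pins}
\begin{enumerate}
\item[(a)] Adding a pin at $u$ raises $\OPT(G)$ by $1$ if $u\in D(G)$, and by $0$ otherwise.
\item[(b)] Adding online nodes never enlarges $D(G)$.
\item[(c)] Suppose that a family of pins, whose neighbors form the set $N$, raises $\OPT(G)$ by $\Delta$. Then adding instead $z$ online nodes with neighborhood $N$ raises $\OPT(G)$ by $\min(z,\Delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A matching of size $\OPT(G)+1$ in the graph with the pin consists of the pin's edge and a maximum matching of $G$ that misses $u$. This proves (a).

As a function of the set of online nodes, $\OPT$ is the rank function of a transversal matroid and is therefore submodular. Together with (a), this proves (b).

In (c) the gain is at most $z$. It is also at most $\Delta$, since every matched new node can be replaced by a pin. Conversely, insert the pins one at a time and keep $\min(z,\Delta)$ of those that raise $\OPT$. By (a) and (b), the kept pins alone raise $\OPT(G)$ by $\min(z,\Delta)$. There are at most $z$ of them, so they can be replaced by distinct new nodes.
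\end{proof}

Let bursts arrive as a Poisson process of rate $n$ in a time $t$. Their lengths are distributed as $Z$, and their types contain each offline node independently with probability $1-e^{-c/n}$. Independently, let each offline node receive pins at rate $1$ in a second time $y$. Let $G(t,y)$ contain the bursts up to time $t$ and the pins up to time $y$. Put
\[
R(t,y)=\OPT(G(t,y)),\qquad f=\frac{\E R}{n},\qquad d(t,y)=\frac{|D(G(t,y))|}{n},\qquad a=\E d.
\]
The function $f$ is a Poisson mixture of bounded numbers, so it is smooth. By Lemma~\ref{lem:pins}, $\partial_yf=a$, and $a\in[0,1]$ is nonincreasing in $y$. Also $1-e^{-y}\le f\le1$, with equality on the left at $t=0$.

\begin{lemma}
\label{lem:pde}
There is a function $\eta(t,y)\ge0$ such that $H(a)-\eta\le\partial_tf\le H(a)$ and, for every fixed $K$,
\[
\int_0^1\!\int_0^K\eta\,dy\,dt=O(n^{-1/4}).
\]
\end{lemma}
\begin{proof}
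Fix $(t,y)$ with $t\le1$. For $\varepsilon>0$ define
\[
\Delta_\varepsilon=R(t,y+\varepsilon)-R(t,y),\qquad \delta_\varepsilon=a(t,y)-a(t,y+\varepsilon).
\]
Let $P_\varepsilon$ count the pins that land in $D(G(t,y))$ during $(y,y+\varepsilon]$. Given $G(t,y)$, it is $\Poi(\varepsilon nd)$. Lemma~\ref{lem:pins} gives $\Delta_\varepsilon\le P_\varepsilon$. Since $\E\Delta_\varepsilon=n\int_y^{y+\varepsilon}a(t,y')\,dy'$, we get
\begin{equation}
\label{eq:gap}
\E|P_\varepsilon-\Delta_\varepsilon|=\varepsilon na-\E\Delta_\varepsilon\le\varepsilon n\delta_\varepsilon .
\end{equation}

The derivative $\partial_tf$ is the expected gain from one more burst. Its type has the same law as the set of nodes pinned during $(y,y+c/n]$. By Lemma~\ref{lem:pins}(c), $\partial_tf=\E\min(Z,\Delta_{c/n})$ with $Z$ independent. Moreover $\E\min(Z,P_{c/n})=\E H(d)$. Jensen's inequality, the Lipschitz bound on $H$ and~\eqref{eq:gap} now give
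\[
H(a)-\eta\le\partial_tf\le H(a),\qquad \eta:=c\,\delta_{c/n}+c\,\E|d-a|.
\]

It remains to bound $\E|d-a|$. The Poincar\'e inequality for Poisson processes~\cite[Chapter 18]{LP} bounds the variance of a functional by the expected squared effect of adding one point, integrated against the intensity. A pin changes $R$ by at most $1$, and a burst of type $N$ changes it by at most $|N|$. Hence $\Var R(t,y)\le n(t(c^2+c)+y)$. For $y\le K$ and $\varepsilon\le1$, it follows that
\[
\varepsilon n\,\E|d-a|\le \E|\varepsilon nd-P_\varepsilon|+\E|P_\varepsilon-\Delta_\varepsilon|+\E|\Delta_\varepsilon-\E\Delta_\varepsilon|+|\E\Delta_\varepsilon-\varepsilon na|
\le2\varepsilon n\delta_\varepsilon+O(\sqrt n).
\]
Since $a$ is monotone in $y$ with values in $[0,1]$, we have $\int_0^K\delta_\varepsilon\,dy\le\varepsilon$ for every $\varepsilon>0$. Take $\varepsilon=n^{-1/4}$.
\end{proof}

\begin{theorem}
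\label{thm:opt}
For every $c>0$ and every $Z$, we have $\E\OPT(\RTPAM(n,c,Z))/n\to\nu(c)$.
\end{theorem}
\begin{proof}
We can couple $\RTPAM(n,c,Z)$ with $G(1,0)$ so that their type graphs differ in $O(\sqrt n)$ edges in expectation. One edge of the type graph changes $\OPT$ by at most $1$, because all its copies share an offline endpoint. So it suffices to prove that $f(1,0)\to\nu(c)$. Define
\[
\bar f(t,y)=\min_{0\le q\le1}\bigl\{tH(q)+qy+\Psi(1-q)\bigr\}.
\]
Then $\bar f(1,0)=\nu(c)$ and $\bar f(0,y)=1-e^{-y}$. The choice $q=0$ shows that $\bar f\le1$.

\emph{Upper bound.} Fix $q$ and put $z=H'(q)\ge0$. By Lemma~\ref{lem:pde} and concavity, the function $s\mapsto f(s,y+(t-s)z)$ has derivative at most $H(a)-za\le H(q)-zq$. Therefore
\[
f(t,y)\le \bar f(0,y+tz)+t(H(q)-zq)\le q(y+tz)+\Psi(1-q)+t(H(q)-zq).
\]
The terms in $z$ cancel, and minimizing over $q$ gives $f\le\bar f$.

\emph{Lower bound.} The difference $w=\bar f-f$ satisfies $0\le w\le e^{-y}$ and $w(0,\cdot)=0$. It is Lipschitz, and $1$-Lipschitz in $y$. Wherever $\bar f$ is differentiable, its gradient is $(H(q),q)$ for a minimizer $q$. Thus, almost everywhere,
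\[
\partial_tw\le H(\partial_y\bar f)-H(a)+\eta\le b\,\partial_yw+\eta,\qquad b:=H'(a).
\]
The function $b$ takes values in $[0,c]$ and is nondecreasing in $y$. As $w\ge0$, integration by parts gives
\[
\int_0^Kb\,\partial_yw\,dy\le b(t,K)\,w(t,K)\le ce^{-K}.
\]
For $K\ge1$, integrating over $t\in[0,1]$ yields
\[
\tfrac12w(1,0)^2\le\int_0^Kw(1,y)\,dy\le ce^{-K}+O(n^{-1/4}).
\]
Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{Bursts of Arbitrary Length}

Taking $q=1-g_c(t)$ in~\eqref{eq:nu} bounds the speed of \Greedy{} in terms of the optimum:
\begin{equation}
\label{eq:speed}
g_c'(t)\ge\nu(c)-\Psi(g_c(t)).
\end{equation}
Note also that $0<g_c(1)\le\nu(c)$, since \Greedy{} cannot beat the optimum. The first half of the next proof is the comparison argument of~\cite{DFM}. The second half imitates, with bursts, the hard instance of~\cite{CGPV}.

\begin{theorem}
\label{thm:universal}
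For every $c>0$ and every $Z$,
\[
\rho(\Greedy,\RTPAM(n,c,Z))=\frac{g_c(1)}{\nu(c)}\ge1-e^{1-e}.
\]
The constant is best possible, even among bounded $Z$ with $\E Z=1$.
\end{theorem}
\begin{proof}
The equality follows from Lemma~\ref{lem:greedy} and Theorem~\ref{thm:opt}. Put $\nu=\nu(c)\le1$ and $r=g_c/\nu\in[0,1]$. Convexity gives $\Psi(\nu r)\le\nu\Psi(r)$, so~\eqref{eq:speed} implies
\[
r'\ge1-\Psi(r)=(1-r)(1-\ln(1-r)).
\]
As long as $r<1$, this says that $\ln(1-\ln(1-r))$ has derivative at least $1$. Hence $r(1)\ge1-e^{1-e}$.

For tightness, let $\psi(q)=1-\Psi(1-q)=q-q\ln q$ on $[0,1]$, and let $\psi=1$ on $[1,\infty)$. This function is concave, nondecreasing and uniformly continuous. So
\[
\Pr(Z>k)=\psi((k+1)/c)-\psi(k/c),\qquad k\ge0,
\]
defines a bounded random variable with $\E Z=1$ and $\E\min(k,Z)=\psi(k/c)$. Therefore $H(q)=\E\psi(\Poi(cq)/c)$. Jensen's inequality gives $H\le\psi$, so $g_c'\le1-\Psi(g_c)$, and the same integration gives $g_c(1)\le1-e^{1-e}$. As $c\to\infty$, we have $H\to\psi$ uniformly on $[0,1]$, since $\Var(\Poi(cq)/c)\le1/c$. Thus $\nu(c)\to1$.
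\end{proof}

\subsection{The 3-Step Version of $\RTPAM$}

From now on $Z\sim\Poi(1)$. In $\TRT(n,c)$ a type can return after \Greedy{} has examined its neighborhood, so the number of free nodes is no longer a sufficient state.

\textit{High level idea.} We expose the offline nodes one at a time instead. The state of a type is then a single number, the arrival time of its earliest unused copy. The distribution of these times follows a deterministic equation. To compare with $\RTPAM(n,c)$, we show that shuffling favors types with many unused copies, whereas bursts exhaust the early types first. We compare both processes with the one that treats all remaining types equally.

For a bounded measurable function $W$ on $[0,1]$, define
\[
(\mathcal AW)(t)=\Phi(t)-\int_0^te^{v-t}\Phi(v)\,dv,\qquad\text{where }\Phi=1-e^{-c\max(W,0)}.
\]
Then
\begin{equation}
\label{eq:lip}
|\mathcal AW-\mathcal A\widetilde W|(t)\le c\,|W-\widetilde W|(t)+c\int_0^1|W-\widetilde W|(v)\,dv .
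\end{equation}
In particular $\mathcal A$ is Lipschitz on $C[0,1]$, so the following equation has a unique solution in that space:
\[
\partial_sW(s,\cdot)=-\mathcal AW(s,\cdot),\qquad W(0,t)=1-e^{-t}.
\]

\begin{theorem}
\label{thm:three}
For every $c>0$ we have $\mu(\Greedy,\TRT(n,c))=M_c(1)$, where
\[
M_c(s)=\int_0^s\bigl(1-e^{-cW(\sigma,1)}\bigr)\,d\sigma .
\]
\end{theorem}
\begin{proof}
Let the copies of each type arrive at the points of an independent rate-one Poisson process on $[0,\infty)$, and use only those in $[0,1]$. This generates $\TRT(n,c)$.

We use the duality of~\cite{KVV}: the greedy matching is also obtained by processing the offline nodes $1,\dots,n$ in order and giving each its earliest unused online neighbor. Indeed, both procedures match node $1$ to its earliest neighbor, if it has one, and the claim follows by deleting them and using induction.

Call the arrival time of the earliest unused copy of a type its \emph{head}. Let $W_i(t)$ be the fraction of types whose head is at most $t$ after $i$ offline nodes have been processed. We reveal the edges of an offline node only when it is processed, and an arrival time only when it becomes a head.

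Let $\tau$ be the smallest head among the types adjacent to node $i+1$. Given the past,
\[
\Pr(\tau\le t)=1-(1-c/n)^{nW_i(t)}=1-e^{-cW_i(t)}+O(1/n).
\]
If $\tau\le1$, the node is matched and that head increases by a fresh exponential variable of mean $1$. So for $t\le1$, the variable $n(W_i(t)-W_{i+1}(t))$ is an indicator. Integration by parts shows that its conditional mean is
\[
\E\bigl[e^{\tau-t};\,\tau\le t\bigr]=(\mathcal AW_i)(t)+O(1/n).
\]
For each $t$, it follows that $W_i(t)$ equals $W_0(t)-\frac1n\sum_{l<i}(\mathcal AW_l)(t)+O(1/n)$ plus a martingale of variance at most $1/n$. The values $W(i/n,t)$ satisfy the same relation without the martingale. Also $\E|W_0(t)-W(0,t)|\le n^{-1/2}$. By~\eqref{eq:lip}, the errors $e_i=\sup_{t\le1}\E|W_i(t)-W(i/n,t)|$ satisfy
\[
e_i\le O(n^{-1/2})+\frac{2c}{n}\sum_{l<i}e_l .
\]
Gronwall's inequality gives $e_i=O(n^{-1/2})$ for all $i\le n$. Node $i+1$ is therefore matched with probability $1-e^{-cW(i/n,1)}+O(n^{-1/2})$. Summing over $i$ proves the theorem.
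\end{proof}

As a limit of the $W_i$, the continuous function $W(s,\cdot)$ is nondecreasing, takes values in $[0,1]$, and vanishes at $0$. The key to the comparison is the following inequality, in which $\omega$ is as in Lemma~\ref{lem:concave}.

\begin{lemma}
\label{lem:key}
For all $s\in[0,1]$ we have $M_c(s)<1$ and $W(s,1)\ge\omega(M_c(s))$.
\end{lemma}
\begin{proof}
For $k\ge1$ put
\[
\chi_k(t)=\Pr(\Poi(1-t)\ge k-1),\qquad \pi_k(s)=\int_0^1\chi_k(t)\,W(s,dt),\qquad p_k=\pi_k-\pi_{k+1}.
\]
One should think of $\pi_k$ as the fraction of types with at least $k$ unused copies. We have $\pi_1(s)=W(s,1)$ and $\pi_k(0)=\Pr(Z\ge k)$.

\emph{Step 1: types with more unused copies are served faster.} Integration by parts shows that $\pi_k$ is a bounded linear functional of $W(s,\cdot)\in C[0,1]$, so we may differentiate it in $s$. With $\Phi=1-e^{-cW(s,\cdot)}$, we have
\[
(\mathcal AW)(t)=\int_0^te^{v-t}\,d\Phi(v),\qquad \int_v^1\chi_k(t)e^{v-t}\,dt=\chi_{k+1}(v).
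\]
Hence
\begin{equation}
\label{eq:flux}
-\pi_k'=\int_0^1(\chi_k-\chi_{k+1})\,d\Phi=\int_0^1ce^{-cW(s,t)}\,\frac{e^{t-1}(1-t)^{k-1}}{(k-1)!}\,W(s,dt).
\end{equation}
Without the factor $ce^{-cW}$, the last integral equals $p_k$. So $0\le-\pi_k'\le cp_k$. This implies $p_k'\ge-cp_k$, and thus $p_k>0$.

Write $\pi_k'=-\beta_kp_k$. Then $\beta_k$ is the mean of the nonincreasing function $ce^{-cW(s,\cdot)}$ under the probability measure proportional to $e^t(1-t)^{k-1}W(s,dt)$. Passing from $k$ to $k+1$ reweights this measure by the decreasing function $1-t$. Chebyshev's association inequality gives
\[
0\le\beta_k\le\beta_{k+1}\le c .
\]
Summing~\eqref{eq:flux} over $k$ and integrating in $s$ also gives $\sum_{k\ge1}\pi_k=1-M_c$. In particular $M_c<1$.

\emph{Step 2: comparison with equal rates.} For $x\ge0$ define
\[
\bar\pi_k(x)=\Pr(Z\ge k+\Poi(x)),\qquad \bar p_k(x)=\Pr(Z=k+\Poi(x))=-\bar\pi_k'(x)>0.
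\]
Then $\bar\pi_1=h'$ and $\sum_{k\ge1}\bar\pi_k=1-h$. Define $T_k$ on $(0,\Pr(Z\ge k)]$ by $T_k(\bar\pi_k(x))=\bar\pi_{k+1}(x)$. Since $\Pr(Z=j)$ is nonincreasing in $j$, we have $T_k'=\bar p_{k+1}/\bar p_k\in(0,1]$. By Step 1, $\pi_k(s)$ always lies in the domain of $T_k$. We claim that
\[
v_k:=\pi_{k+1}-T_k(\pi_k)\le0\qquad\text{for all $k$ and $s$.}
\]
We have $v_k(0)=0$. Consider a time at which $v_k>0$, and choose $x$ with $\pi_k=\bar\pi_k(x)$. Then $p_k=\bar p_k(x)-v_k\le\bar p_k(x)$ and $\pi_{k+1}>\bar\pi_{k+1}(x)$. The map $z\mapsto z-T_{k+1}(z)$ is nondecreasing, so
\[
p_{k+1}=\pi_{k+1}-T_{k+1}(\pi_{k+1})-v_{k+1}\ge\bar p_{k+1}(x)-v_{k+1}.
\]
Consequently
\[
v_k'=-\beta_{k+1}p_{k+1}+\frac{\bar p_{k+1}(x)}{\bar p_k(x)}\,\beta_kp_k
\le\beta_k\bigl(\bar p_{k+1}(x)-p_{k+1}\bigr)\le c\,v_{k+1}^+ .
\]
This shows that $v_k^+(s)\le c\int_0^sv_{k+1}^+$. Since every $v_k$ is at most $1$, iteration gives $v_k^+(s)\le(cs)^j/j!$ for all $j$. The claim follows.

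Finally fix $s$, and choose $x$ with $\pi_1(s)=\bar\pi_1(x)=h'(x)$. The claim and the monotonicity of the $T_k$ give $\pi_k(s)\le\bar\pi_k(x)$ for all $k$, by induction. Summing over $k$ gives $M_c(s)\ge h(x)$. As $\omega$ is decreasing, $\omega(M_c(s))\le h'(x)=W(s,1)$.
\end{proof}

\begin{theorem}
\label{thm:shuffle}
For every $c>0$ we have $M_c(1)>g_c(1)$.
\end{theorem}
\begin{proof}
For $m\in[0,1)$ let $\Theta(m)=\int_0^m dz/(1-e^{-c\omega(z)})$, a strictly increasing function. Lemma~\ref{lem:key} gives $M_c'\ge1-e^{-c\omega(M_c)}$, and hence $\Theta(M_c(1))\ge1$.

Now let $x(s,t)$ solve $\partial_tx=-c\,h(x)$ with $x(s,0)=cs$, and put
\[
m(s)=s-\frac{x(s,1)}{c}=\int_0^1h(x(s,t))\,dt<1 .
\]
Then $m(0)=0$ and $m(1)=g_c(1)$. Differentiating the flow with respect to its initial value gives
\[
m'(s)=1-\exp\Bigl(-c\int_0^1h'(x(s,t))\,dt\Bigr)=1-\exp\Bigl(-c\int_0^1\omega\bigl(h(x(s,t))\bigr)\,dt\Bigr).
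\]
For $s>0$ the function $h(x(s,\cdot))$ is not constant. Since $\omega$ is strictly concave, Jensen's inequality gives $m'<1-e^{-c\omega(m)}$. Therefore $\Theta(g_c(1))<1\le\Theta(M_c(1))$.
\end{proof}

\subsection{Putting it together}

We now locate the worst ratio for Poisson bursts. Let $\xi(c)=c(1-g_c(1))$, so that $g_c(1)=1-\xi(c)/c$. Substituting $x=cq$ in~\eqref{eq:nu} gives
\[
\nu(c)=\min_{0\le x\le c}F_c(x),\qquad F_c(x)=h(x)+\Psi(1-x/c)=h(x)+1-\frac xc\Bigl(1+\ln\frac cx\Bigr).
\]
The following estimates are proved in Appendix~\ref{sec:num}.

\begin{lemma}
\label{lem:num}
\begin{enumerate}
\item[(a)] We have $\xi(c)\le1.05$ for $c\ge3$, and $\xi(c)\le1.01$ for $3\le c\le4.25$. For $c\ge4.25$ we have $\xi(c)\le0.9394+0.0164c$.
\item[(b)] We have $\xi(4.9)\ge1.018$ and $\nu(4.9)\ge0.9387$.
\end{enumerate}
\end{lemma}

\begin{theorem}
\label{thm:main}
For every constant $c>0$ we have $\rho(\Greedy,\RTPAM(n,c))=g_c(1)/\nu(c)$, and
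\[
0.843\le\inf_{c>0}\rho(\Greedy,\RTPAM(n,c))<0.844 .
\]
\end{theorem}
\begin{proof}
The formula is a case of Theorem~\ref{thm:universal}. Lemma~\ref{lem:num}(b) gives $g_{4.9}(1)<0.79225<0.844\cdot0.9387$, which proves the upper bound. For the lower bound we consider three ranges of $c$.

\emph{The range $c\le3$.} By~\eqref{eq:nu}, $\nu$ is nondecreasing in $c$, so $\nu(c)\le F_3(1)<0.78$. The function $\Psi(z)/z^2$ is increasing and $\Psi(0.7)<0.343$, so $\Psi(z)\le0.7z^2$ on $[0,0.7]$. Suppose that $r=g_c/\nu(c)$ has $r(1)<0.843$. Then $g_c<0.7$ on $[0,1]$, and~\eqref{eq:speed} gives
\[
r'\ge1-0.7\,\nu(c)\,r^2\ge1-\tfrac9{16}r^2.
\]
Hence $r(1)\ge\frac43\tanh\frac34>0.846$, a contradiction.

\emph{The range $3\le c\le6.7$.} On each interval in the table below, Lemma~\ref{lem:num}(a) gives $g_c(1)\ge\ell(c)$, where $\ell$ is affine in $1/c$. For the fixed $x$ shown, $F_c(x)$ is convex in $1/c$ because $\Psi$ is convex. So the inequality $\ell(c)\ge0.843F_c(x)$ holds on the whole interval if it holds at both ends. The table verifies this, using the values of $h$ in Appendix~\ref{sec:num}. As $F_c(x)\ge\nu(c)$, the bound follows.
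\begin{center}
\begin{tabular}{c|c|c|cc|cc}
interval & $\ell(c)$ & $x$ & \multicolumn{2}{c|}{$\ell$ at the ends} & \multicolumn{2}{c}{$0.843F_c(x)$ at the ends}\\ \hline
$[3,4.25]$ & $1-1.01/c$ & $1$ & $0.66333$ & $0.76235$ & $0.65475$ & $0.75910$\\
$[4.25,5]$ & $0.9836-0.9394/c$ & $0.5$ & $0.76256$ & $0.79572$ & $0.76235$ & $0.79536$\\
$[5,6.7]$ & $0.9836-0.9394/c$ & $0.4$ & $0.79572$ & $0.84339$ & $0.79516$ & $0.84077$
\end{tabular}
\end{center}

\emph{The range $c\ge6.7$.} Here $g_c(1)\ge1-1.05/6.7>0.843$, and $\nu(c)\le1$.
\end{proof}

The ratio is $1$ for $c=o(1)$ and for $c=\omega(1)$ by~\cite{BKP}, so $0.843$ replaces $0.715$ in all three regimes. Permuting the online nodes does not change $\OPT$, so Theorems~\ref{thm:three} and~\ref{thm:shuffle} also give the ratio in the 3-step model.

\begin{corollary}
For every constant $c>0$,
\[
\rho(\Greedy,\TRT(n,c))=\frac{M_c(1)}{\nu(c)}>\frac{g_c(1)}{\nu(c)}\ge0.843 .
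\]
\end{corollary}

The corollary also holds for exactly $n$ i.i.d.\ uniform draws from a $G_{n,n,c/n}$ type graph. The 3-step model makes $\Poi(n)$ such draws, and appending one arrival changes each of \Greedy{} and $\OPT$ by at most $1$.

\section{Conclusion}
\label{sec:conclusion}

We have found the ratio of \Greedy{} in $\RTPAM(n,c)$ and in its 3-step version for every constant $c$. In the first model the worst ratio is $0.843\ldots$, and no algorithm that learns the types as they arrive can improve it. Other burst lengths can lower the ratio to $1-e^{1-e}$, but no further.

Two questions remain. In the 3-step model we have an exact formula for the ratio, but we have not minimized it over $c$, and we expect the minimum to be noticeably above $0.843$. It would also be interesting to know, in either model, how much an algorithm gains by seeing the random type graph in advance.

\appendix

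\section{Two Technical Lemmas}
\label{sec:tech}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Let $Y_j$ be the size of the greedy matching after $j$ rounds. Given the past, $Y_{j+1}-Y_j$ is distributed as $\min(\Bin(n-Y_j,c/n),Z)$, whose second moment is at most $c^2+c$. A Bernoulli and a Poisson variable with the same mean $c/n$ can be coupled at $L^1$ distance at most $c^2/n^2$. So the conditional mean of the increment is $H(1-Y_j/n)+O(1/n)$. Separating the martingale part, we find that $e_j=\E|Y_j/n-g_c(j/n)|$ satisfies
\[
e_j\le O(n^{-1/2})+\frac cn\sum_{l<j}e_l .
\]
Gronwall's inequality gives $e_n=O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:concave}]
The function $h$ maps $[0,\infty)$ bijectively onto $[0,1)$, and $\omega'(h(x))=h''(x)/h'(x)<0$. The quantity $-h''(x)/h'(x)$ is the mean of
\[
\theta_j=\frac{\Pr(Z=j+1)}{\Pr(Z\ge j+1)}=\Bigl(\sum_{i\ge0}\frac{(j+1)!}{(j+1+i)!}\Bigr)^{-1}
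\]
under the law on $j\ge0$ proportional to $\Pr(Z\ge j+1)\,x^j/j!$. The derivative of this mean with respect to $\ln x$ is the covariance of $\theta_j$ and $j$. It is positive because $\theta_j$ is strictly increasing. Thus $\omega$ is strictly concave. Since $\omega(z)\to0$ as $z\to1$, concavity implies that $\omega(z)/(1-z)$ is increasing. Hence $\Lambda'=\omega(h)/(1-h)$ is increasing.
\end{proof}

\section{Numerical Estimates}
\label{sec:num}

Here $Z\sim\Poi(1)$. Every decimal value that we quote for a function, here or in the proof of Theorem~\ref{thm:main}, is correct to within one unit in its last place. The values of $h$ and $h'$ come from
\[
1-h(x)=\sum_{k\ge0}\frac{e^{-x}x^k}{k!}\,\E(Z-k)^+,\qquad h'(x)=\sum_{k\ge0}\frac{e^{-x}x^k}{k!}\Pr(Z>k).
\]
In both series, the terms with $k\ge10$ contribute at most $\E(Z-10)^+<2\cdot10^{-8}$.
\begin{center}
\begin{tabular}{c|cc||c|cc}
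$x$ & $h(x)$ & $h'(x)$ & $x$ & $h(x)$ & $h'(x)$\\ \hline
$0.4$ & $0.225313$ & & $2$ & $0.732409$ & $0.182585$\\
$0.47$ & $0.259520$ & $0.478451$ & $2.5$ & $0.810218$ & \\
$0.5$ & $0.273745$ & & $3$ & $0.866013$ & $0.093863$\\
$0.75$ & $0.382731$ & & $4$ & $0.934020$ & $0.047230$\\
$1$ & $0.476222$ & $0.345746$ & $4.9$ & $0.965544$ & \\
$1.25$ & $0.556240$ & $0.295595$ & $5$ & $0.967964$ & $0.023350$\\
$1.5$ & $0.624583$ & & & &
\end{tabular}
\end{center}

\begin{proof}[Proof of Lemma~\ref{lem:num}]
Separating variables in Lemma~\ref{lem:greedy} gives $\int_{\xi(c)}^c dx/h(x)=c$. Equivalently,
\begin{equation}
\label{eq:xi}
\int_1^{\xi(c)}\frac{dx}{h(x)}=J(c)-1,\qquad
J(c):=\int_1^c\Bigl(\frac1{h(x)}-1\Bigr)dx=\int_1^c\frac{dx}{e^{\Lambda(x)}-1}.
\end{equation}
By Lemma~\ref{lem:concave}, $\Lambda$ lies below its chords and above its tangents. Replace $\Lambda$ by its chord on $[a,b]$, or by its tangent at $z$, and integrate exactly. With $s=1-h(z)$ and $\lambda=h'(z)/s$, this gives
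\begin{equation}
\label{eq:quad}
\frac{(b-a)\ln(h(b)/h(a))}{\Lambda(b)-\Lambda(a)}\le J(b)-J(a)\le\frac1\lambda\ln\frac{1-se^{-\lambda(b-z)}}{1-se^{\lambda(z-a)}} .
\end{equation}
The upper bound requires $se^{\lambda(z-a)}<1$, which holds in every use below.

\emph{Part (a).} Apply the upper bound in~\eqref{eq:quad} on $[1,1.5]$, $[1.5,2.5]$, $[2.5,3.5]$ and $[3.5,5]$, with $z=1.25,\,2,\,3,\,4$ respectively. The four values are
\[
0.40772,\quad0.38282,\quad0.15959,\quad0.09269,
\]
so $J(5)\le1.0429$. On $[5,\infty)$ with $z=5$ the value is below $0.045$, so $J(c)<1.088$ for all $c\ge1$.

Concavity of $h$ gives $h(1.05)\le h(1)+0.05h'(1)<0.495$. If $\xi(c)>1.05$, the left side of~\eqref{eq:xi} would exceed $0.05/0.495>0.088$, which is impossible. Hence $\xi(c)\le1.05$, and~\eqref{eq:xi} then gives
\[
\xi(c)\le1+0.495\,(J(c)-1)^+ .
\]
The function $J$ is increasing and concave, with $J'(5)=0.033096$. So $J(c)\le1.043+0.0331(c-5)$ for $c\ge4.25$, and therefore $\xi(c)\le0.9394+0.0164c$ in this range. For $3\le c\le4.25$ we have $J(c)\le J(4.25)<1.019$, and therefore $\xi(c)\le1.01$.

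\emph{Part (b), the bound on $\xi$.} Apply the lower bound in~\eqref{eq:quad} between consecutive points of $1,\,1.25,\,1.5,\,2,\,2.5,\,3,\,4,\,4.9$. The seven values are
\[
0.23421,\quad0.17322,\quad0.23518,\quad0.14693,\quad0.09565,\quad0.10672,\quad0.04598,
\]
so $J(4.9)\ge1.0378$. By~\eqref{eq:xi}, $\xi(4.9)\ge1+0.0378\,h(1)\ge1.018$.

\emph{Part (b), the bound on $\nu$.} Write $F=F_{4.9}$, so that $F''(x)=h''(x)+1/(4.9x)$. The function
\[
-xh''(x)=xe^{-x-1}\sum_{j\ge0}\frac{x^j}{j!\,(j+1)!}
\]
is increasing on $[0,1]$, and its value at $0.75$ is $0.186<1/4.9$. Hence $F$ is convex on $[0,0.75]$. We have $F(0.47)>0.93874$ and $0<F'(0.47)<0.00004$. The tangent at $0.47$ therefore shows that $F>0.9387$ on $[0,0.75]$.

On any interval $[a,b]$ with $a>0$ we have $F''\le1/(4.9a)$, so
\[
F\ge\min(F(a),F(b))-\frac{(b-a)^2}{39.2\,a}.
\]
At the points $0.75,\,1,\,1.5,\,2,\,3,\,4,\,4.9$ the values of $F$ are
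\[
0.9424,\quad0.9478,\quad0.9561,\quad0.9585,\quad0.9534,\quad0.9520,\quad0.9655 .
\]
Applying the last inequality between consecutive points gives $F>0.94$ on $[0.75,4.9]$. Thus $\nu(4.9)\ge0.9387$.
\end{proof}

\end{document}
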